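\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\sq}{\square}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\bS}{{\bar S}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Matrix hypergeometric series and $z$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The $z$-measures are probability measures on partitions which depend on two
parameters $z,z'$ and on the Jack parameter $\theta>0$, the counterpart of
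$\beta/2$ in random matrix theory. They go back to \cite{KOV} for $\theta=1$
and to \cite{Ke} in general. If $\theta=1$ and the size of the partition is
suitably randomized, their correlation functions are determinants built from
the Gauss hypergeometric function. This was proved by A.~Borodin and
G.~Olshanski \cite{BO1} and explained by A.~Okounkov \cite{O} in terms of
$SL(2)$. Our main result is an exact formula for all correlation functions for
\emph{every rational} $\theta$, the size of the partition being either random
or fixed.

\subsection{}

Beyond $\theta=1$, E.~Strahov found Pfaffian formulas for $\theta=2$ and
$\theta=\frac12$, see \cite{S1,S2}. For integer $\theta$, Borodin and Olshanski
\cite{BO2} related the correlation functions to averages of products of
characteristic polynomials and evaluated them in the continuous scaling limit.
I know of no formula for the lattice correlation functions when neither
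$\theta$ nor $1/\theta$ is an integer.

Let $\theta=p/q$ in lowest terms. Theorem~\ref{T2} obtains the $k$-point
function on partitions of $n$ from a product of $2n$ explicit triangular
matrices of size $2^{k(p+q)}$. When $n$ is randomized, the product becomes a
matrix version of the Gauss series. The size of the matrices does not depend on
$n$, on $z,z'$, or on the positions of the points.

The formula is well suited to asymptotics. We deduce from it that the boundary
of the random diagram has a local limit near content zero as $n\to\infty$, with
a polynomial rate of convergence (Theorem~\ref{T4}), and we find the density of
the limit process in closed form (Theorem~\ref{T5}). For $\theta=1$ and random
size, the limit is the gamma kernel process of \cite{BO3}. The introduction to
\cite{BO3} conjectures that fixed size gives the same limit. This is the case
$\theta=1$ of Theorem~\ref{T4}.

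\subsection{}

Several ideas used below are borrowed. The function $Y$ and the meaning of its
residues are due to S.~Kerov \cite{Ke}. Matching the residues of $Y$ and $1/Y$
is the mechanism of the discrete loop equations of N.~Nekrasov \cite{N}, see
also \cite{BGG}, and our functions $Q_a$ are versions of his $Q$-observables.
For $\theta=1$, correlation functions were extracted from ratios of
characteristic polynomials in \cite{BOS}.

For continuous $\beta$-ensembles, averages of characteristic polynomials satisfy
holonomic systems in the spectral variables \cite{Ka,DL}. That two species of
variables can balance each other at rational coupling is familiar from
\cite{Ha}. P.~Bourgade and J.~Huang \cite{BH} recently combined these two facts
to characterize the $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ processes
for rational $\beta$, using systems of rank $2^N$ in $N$ variables. Theirs is
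the closest continuous relative of our method. As there, rationality is needed
to pass from averages to correlation functions. Theorems~\ref{T1} and~\ref{T3}
hold for all $\theta>0$, but correlation functions for irrational $\theta$ are
not treated here.

\section{The $z$-measures, Kerov's residues, and correlation functions}

\subsection{The $z$-measures with Jack parameter}

The square $\sq=(i,j)$ in row $i$ and column $j$ has content
$c(\sq)=(j-1)-\theta(i-1)$. All contents lie in $\LL=\Z+\theta\Z$. Put
$$
\ep=1-\theta\,,\quad \sigma=z+z'\,,\quad t=zz'/\theta\,,\quad
P(u)=(u+z)(u+z')\,.
$$
The $z$-measure on partitions $\la$ of $n$ is
\begin{equation}\label{defM}
\M_n(\la)=\frac{n!}{(t)_n\,H(\la)}\prod_{\sq\in\la}P(c(\sq))\,,
\end{equation}
where $(t)_n=t(t+1)\cdots(t+n-1)$ and, with $\la'$ the transposed diagram,
$$
H(\la)=\prod_{(i,j)\in\la}\big(\la_i-j+\theta(\la'_j-i)+1\big)
\big(\la_i-j+\theta(\la'_j-i)+\theta\big)\,.
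$$
We assume that either $z'=\bar z\notin\LL$ (principal series), or $\theta$ is
rational and $z,z'$ lie strictly between the same two neighboring points of
$\LL$ (complementary series). Then $\M_n$ is a probability measure
\cite[Propositions 1.1 and 1.2]{BO2}, and so is the mixture
\begin{equation}\label{mix}
\M=(1-\xi)^t\sum_{n\ge0}\frac{(t)_n}{n!}\,\xi^n\,\M_n\,,\qquad 0\le\xi<1\,.
\end{equation}
We write $\lan\,\cdot\,\ran_n$ for the average with respect to $\M_n$.

\subsection{Kerov's residues}

Attach to $\la$ the rational functions
$$
Q_a(u)=\prod_{\sq\in\la}\frac{u-a-c(\sq)}{u-c(\sq)}\,,\quad a\in\{1,-\theta\}\,,
\qquad Q=Q_1\,,
$$
and
\begin{equation}\label{defY}
Y(u)=\frac{u\,Q(u)}{Q(u+\theta)}
=u\prod_{\sq\in\la}\frac{(u-c(\sq)-1)(u-c(\sq)+\theta)}{(u-c(\sq))(u-c(\sq)-\ep)}\,.
\end{equation}
At infinity we have
\begin{equation}\label{Yinf}
Y(u)=u-\theta|\la|\,u^{-1}+O(u^{-2})\,.
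\end{equation}
Set $\ell_i=\la_i-\theta(i-1)$. The product \eqref{defY} telescopes along rows,
and for large $m$ it equals
$(u-\ell_{m+1})\prod_{r\le m}(u-\ell_r)/(u-\ell_r+\theta)$. Now
$\ell_r-\theta\ge\ell_{r+1}$, with equality exactly when $\la_r=\la_{r+1}$. Hence
the zeros of $Y$ are the numbers $c(\sq)$ for the squares which can be added to
$\la$, and its poles are the numbers $c(\sq)+\ep$ for the squares which can be
removed. They are simple and they interlace. For these two kinds of squares put
$$
\pi^+(\la,\sq)=\Res_{c(\sq)}\frac1Y\,,\qquad
\pi^-(\la,\sq)=-\Res_{c(\sq)+\ep}Y\,.
$$
The numbers $\pi^+$ are positive by interlacing and add up to $1$ by
\eqref{Yinf}. Therefore
\begin{equation}\label{Ybound}
|Y(u)|^{-1}\le\dist(u,\LL)^{-1}\,.
\end{equation}

Let $\mu=\la+\sq$, where $\sq=(i,j)$ has content $c$. We shall need Kerov's
relation
\begin{equation}\label{Ker}
\frac{\pi^-(\mu,\sq)}{\pi^+(\la,\sq)}=\frac{H(\mu)}{H(\la)}\,.
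\end{equation}
Here is a proof. Telescoping \eqref{defY} for $\la$ along the first $i-1$ rows,
and then along what is left of the first $j-1$ columns, gives
$Y(u)=(u-c)\widetilde Y(u)$ with
$$
\widetilde Y(u)=\prod_{r<i}\frac{u-\ell_r}{u-\ell_r+\theta}\,
\prod_{s<j}\frac{u-m_s}{u-m_s-1}\,,\qquad m_s=s-1-\theta\la'_s\,.
$$
So the left side of \eqref{Ker} is
$\theta\,\widetilde Y(c)\widetilde Y(c+\ep)$. The factor $\theta$ is the
contribution of $\sq$ to $H(\mu)$. The factors with indices $r$ and $s$ give
$$
\frac{d(d-\ep)}{(d-\theta)(d-1)}\,,\quad d=\ell_r-c\,,\qquad\text{and}\qquad
\frac{d(d+\ep)}{(d-1)(d-\theta)}\,,\quad d=c-m_s\,.
$$
These are the contributions of the squares $(r,j)$ and $(i,s)$ to
$H(\mu)/H(\la)$, and no other square contributes.

For $|\mu|=n$, formulas \eqref{defM} and \eqref{Ker} give
\begin{equation}\label{bal}
\frac{\M_n(\mu)\,\pi^-(\mu,\sq)}{\theta n}=
\frac{\M_{n-1}(\la)\,\pi^+(\la,\sq)\,P(c)}{zz'+\theta(n-1)}\,.
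\end{equation}
This identity will take the place of the commutation relations used in
\cite{O}.

\subsection{Correlation functions}

We encode $\la$ by the set $\fS(\la)=\{\ell_1,\ell_2,\dots\}\subset\LL$. For
$\theta=1$ it differs from the set used in \cite{O} by a shift by $\frac12$. The
correlation functions are
$$
\rho_n(X)=\M_n\{\la: X\subset\fS(\la)\}\,,\qquad
\rho(X)=\M\{\la: X\subset\fS(\la)\}\,,
$$
where $X\subset\LL$ is finite. They are tied to $Q$ by the formula
\begin{equation}\label{Qnu}
Q(u)=\prod_{i\ge1}\frac{u-\ell_i}{u+\theta(i-1)}=\prod_{y\in\LL}(u-y)^{\nu_y}\,,
\qquad \nu_y=\mathbf 1_{y\in\fS(\la)}-\mathbf 1_{y\in\fS(\emptyset)}\,.
\end{equation}
At most $2|\la|$ of the exponents $\nu_y$ are nonzero.

\section{Matrix products and correlation functions}

\subsection{The matrices $A$ and $B$}

Fix distinct \emph{nodes} $u_1,\dots,u_N\in\C\sm\LL$ and \emph{charges}
$a_1,\dots,a_N\in\{1,-\theta\}$. Put $b_i=\ep-a_i$, so that
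$\{a_i,b_i\}=\{1,-\theta\}$. For a subset $S\subset\{1,\dots,N\}$ with
complement $\bS$, let $a_S=\sum_{i\in S}a_i$, let $e_S$ be the sum of $a_ia_j$
over the pairs $i<j$ in $S$, and let
$$
\alpha_S(u)=\prod_{i\in S}\Big(1-\frac{a_i}{u-u_i}\Big)\,,\qquad
\beta_S(u)=\prod_{j\in\bS}\Big(1+\frac{a_j}{u-u_j}\Big)\,.
$$
On the $2^N$-dimensional space of functions $f(S)$ consider the operators
\begin{align*}
(D_if)(S)&=\mathbf 1_{i\in S}\,a_i\,\alpha_{S\sm i}(u_i)\,f(S\sm i)\,,\\
(U_if)(S)&=-\mathbf 1_{i\notin S}\,a_i\,P(u_i)\,\beta_{S\cup i}(u_i)\,f(S\cup i)\,,
\end{align*}
and the operators of multiplication by
$$
A_0(S)=\sum_{i\in S}a_iu_i-e_S\,,\qquad
B_0(S)=\sum_{j\in\bS}a_j(u_j+\sigma)+e_\bS\,.
$$
Everything will be expressed through the two triangular matrices
\begin{equation}\label{AB}
A=A_0-\sum_iD_i\,,\qquad B=B_0+\sum_iU_i\,.
\end{equation}

Define functions $F_S$ on partitions and vectors $\Psi_n$ by
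$$
F_S=\prod_{i=1}^NQ_{a_i}(u_i)\,\prod_{i\in S}\frac1{Y(u_i)}\,,\qquad
\Psi_n(S)=\lan F_S\ran_n\,.
$$
Let $\mu=\la+\sq$ and $c=c(\sq)$. In passing from $\la$ to $\mu$, the function
$Q_{a_i}(u_i)$ acquires the factor $1+a_i/(c-u_i)$, while $Q_{a_i}(u_i)/Y(u_i)$
acquires the factor $(u_i-c-\ep)/(u_i-c-b_i)$. Thus
\begin{equation}\label{Fstep}
F_S(\mu)\,\alpha_S(c+\ep)=F_S(\la)\,\beta_S(c)\,.
\end{equation}
The residues of a rational function add up to the coefficient of $u^{-1}$ in its
expansion at infinity. Applying this to $Y\alpha_S$ for $\mu$ and to
$P\beta_S/Y$ for $\la$, and using \eqref{Yinf}, we find
\begin{align*}
\sum_\sq\pi^-(\mu,\sq)\,\alpha_S(c(\sq)+\ep)
&=\theta|\mu|+A_0(S)-\sum_{i\in S}a_i\,\alpha_{S\sm i}(u_i)\,Y(u_i)\,,\\
\sum_\sq\pi^+(\la,\sq)\,(P\beta_S)(c(\sq))
&=zz'+\theta|\la|+B_0(S)-\sum_{j\in\bS}\frac{a_j\,(P\beta_{S\cup j})(u_j)}{Y(u_j)}\,.
\end{align*}
Now multiply \eqref{bal} by \eqref{Fstep} and sum over all pairs $\mu=\la+\sq$
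with $|\mu|=n$. Since $F_SY(u_i)=F_{S\sm i}$ for $i\in S$ and
$F_S/Y(u_j)=F_{S\cup j}$ for $j\in\bS$, the result is the following

\begin{Theorem}\label{T1}
For every $\theta>0$ and $n\ge1$,
\begin{equation}\label{rec}
\Big(1+\frac A{\theta n}\Big)\Psi_n=
\Big(1+\frac B{zz'+\theta(n-1)}\Big)\Psi_{n-1}\,,\qquad
\Psi_0(S)=\prod_{i\in S}\frac1{u_i}\,.
\end{equation}
\end{Theorem}

If the matrices $A+\theta n$, $n\ge1$, are invertible, this means that
$\Psi_n=T_n\cdots T_1\Psi_0$, where
$$
T_n=\Big(1+\frac A{\theta n}\Big)^{-1}\Big(1+\frac B{zz'+\theta(n-1)}\Big)\,.
$$

\subsection{Remarks}

\subsubsection{The mixed measure}

By \eqref{rec}, the vectors $\Psi_n$ grow at most polynomially in $n$. Hence
$\Psi(\xi)=(1-\xi)^t\sum_n Z_n\xi^n$, where $Z_n=(t)_n\Psi_n/n!$, is holomorphic
for $|\xi|<1$. The recursion reads
$(A+\theta n)Z_n=(B+\theta(t+n-1))Z_{n-1}$, which is the Fuchsian system
\begin{equation}\label{ode}
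\theta\,\xi(1-\xi)\,\frac{d\Psi}{d\xi}=(\xi B-A)\,\Psi\,.
\end{equation}
Under the same invertibility assumption, comparing powers of $\xi$ in
\eqref{ode} gives $\Psi(\xi)=\mathbf F(\xi)\Psi_0$, with the matrix
hypergeometric series
$$
\mathbf F(\xi)=\sum_{n\ge0}\xi^n\,(A+n\theta)^{-1}\big(B+(n-1)\theta\big)\cdots
(A+\theta)^{-1}B\,.
$$

\subsubsection{One node}

For $N=1$ we drop the index and expand the two components of $\Psi$ in powers of
$\zeta=\xi/(\xi-1)$, with coefficients $f_n$ and $g_n$. Then \eqref{ode} gives
$$
g_n=\frac{f_n}{u-bn}\,,\qquad
f_{n+1}=\frac{(z/b+n)(z'/b+n)}{(n+1)(n-u/b)}\,f_n\,.
$$
So the first component is ${}_2F_1(z/b,z'/b;-u/b;\zeta)$. For $\theta=1$ these
are the Gauss functions which enter the hypergeometric kernel.

\subsection{Correlation functions for rational $\theta$}\label{s33}

Let $\theta=p/q$ with coprime $p,q\ge1$, so that $\LL=\frac1q\Z$. By the
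\emph{cycle} $(v,w)$ we mean the following $p+q$ nodes:
\begin{equation}\label{cyc}
\begin{aligned}
&v,\ w-1,\ \dots,\ w-(p-1)&&\text{with charge }1\,,\\
&w-\theta,\ w-2\theta,\ \dots,\ w-q\theta&&\text{with charge }-\theta\,.
\end{aligned}
\end{equation}
Its total charge is $p-q\theta=0$. Since $p$ and $q$ are coprime, no proper
nonempty part of a cycle has total charge zero, and the nodes other than $v$ are
distinct. A square of content $c$ contributes
$$
\frac{v-1-c}{v-c}\cdot\frac{w-p-c}{w-1-c}\cdot\frac{w-c}{w-q\theta-c}
$$
to the product of $Q_{a_i}(u_i)$ over the cycle. As $q\theta=p$, we get
\begin{equation}\label{ratio}
\prod_{\text{cycle}}Q_{a_i}(u_i)=\frac{Q(v)}{Q(w)}\,.
\end{equation}
Thus Theorem~\ref{T1} also computes averages of ratios, and ratios detect
particles.

\begin{Theorem}\label{T2}
Let $\theta=p/q$ and let $X=\{x_1,\dots,x_k\}\subset\LL$. Form $A$, $B$, and
$\Psi_0$ from the $N=k(p+q)$ nodes of the cycles
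$$
(v_m,w_m)=(x_m+\eta^{2m-1},\,x_m+\eta^{2m})\,,\qquad m=1,\dots,k\,.
$$
Then
\begin{align}
\rho_n(X)&=\lim_{\eta\to0}\,\eta^{|X\sm\fS(\emptyset)|}\,
\big(T_n\cdots T_1\Psi_0\big)(\emptyset)\,,\label{main1}\\
\rho(X)&=\lim_{\eta\to0}\,\eta^{|X\sm\fS(\emptyset)|}\,
\big(\mathbf F(\xi)\Psi_0\big)(\emptyset)\,.\label{main2}
\end{align}
As a function of $\xi$, $\rho(X)$ satisfies a nonzero linear differential
equation with polynomial coefficients of order at most $2^{k(p+q)}$.
\end{Theorem}

We first check that these expressions are defined for small $\eta\ne0$. Modulo
$\LL$, the nodes are $\eta,\eta^2,\dots,\eta^{2k}$, and nodes in the same class
differ, as noted above. So all nodes are distinct and lie outside $\LL$. The
eigenvalues of $A$ are the numbers $A_0(S)$, and $A_0(\emptyset)=0$. For
$S\ne\emptyset$, $A_0(S)$ is a polynomial in $\eta$ with constant term in
$q^{-2}\Z$. Its coefficient of $\eta^j$, $j\ge1$, is the total charge of the
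nodes of $S$ congruent to $\eta^j$. These form a proper part of a cycle, which is
nonempty for some $j$, so the polynomial is not constant. For small $\eta\ne0$
its value therefore avoids $q^{-2}\Z$, and all $A+\theta n$ with $n\ge1$ are
invertible.

By \eqref{Qnu} and \eqref{ratio},
$$
\eta^{|X\sm\fS(\emptyset)|}\,F_\emptyset(\la)=\eta^{|X\sm\fS(\la)|}
\prod_{m=1}^k\,\prod_{y\ne x_m}\Big(\frac{v_m-y}{w_m-y}\Big)^{\nu_y}\,.
$$
Each factor of the double product is $1+O(\eta)$, uniformly in $y$. So the right
side tends to the indicator of the event $X\subset\fS(\la)$, and
Theorem~\ref{T1} gives \eqref{main1}. The right side is also bounded by
$(1+O(|\eta|))^{2k|\la|}$. Since $\xi<1$, dominated convergence in \eqref{mix}
gives \eqref{main2}.

Finally, let $d=2^N$ and $\nabla=\theta\xi(1-\xi)\frac{d}{d\xi}$. By \eqref{ode},
the component $f(\xi)=\Psi(\xi)(\emptyset)$ satisfies $\nabla^jf=r_j\Psi$, where
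$r_j$ is a row of $d$ polynomials in $\xi$ of degree at most $j$. For polynomials
$c_0,\dots,c_d$ of degree at most $d^2$, the condition $\sum c_jr_j=0$ consists
of $d(d^2+d+1)$ linear equations in $(d+1)(d^2+1)$ unknowns. For each $\eta$ it
therefore has a solution of norm $1$, and then $\sum c_j\nabla^jf=0$. Choose a
sequence $\eta\to0$ along which these solutions converge. By \eqref{main1}, the
Taylor coefficients of $\eta^{|X\sm\fS(\emptyset)|}f$ tend to those of $\rho(X)$.
The limit operator is nonzero and annihilates $\rho(X)$, which completes the
proof.

\subsection{The spectrum of $B-A$}

For large $n$ we have $T_n=1+C/(\theta n)+O(n^{-2})$, where
$$
C=B-A=C_0+\sum_i(D_i+U_i)\,,\qquad C_0=B_0-A_0\,.
$$
The matrix $C$ is not triangular, but its eigenvalues can be found. In this
subsection $\theta>0$ and $z,z'\in\C$ are arbitrary.

\begin{Theorem}\label{T3}
The spectrum of $C$ does not depend on the nodes:
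\begin{equation}\label{spec}
\det(C-\tau)=\prod_{S\subset\{1,\dots,N\}}
\big(z\,a_S+z'a_\bS+a_Sa_\bS-\tau\big)\,.
\end{equation}
\end{Theorem}

We use induction on $N$, the case $N=0$ being trivial. Both sides are rational in
the nodes, so the nodes may be taken generic. Let all our symbols refer to $N$
nodes and adjoin one more node $v$ of charge $a$. Put $b=\ep-a$. Sorting the
subsets according to whether they contain the new node, we write the enlarged
matrix as
$$
\widehat C(v)=\begin{pmatrix}L(v)&-aP(v)\beta(v)\\ a\,\alpha(v)&R(v)\end{pmatrix}\,.
$$
Here $\alpha(v)$ and $\beta(v)$ are diagonal with entries $\alpha_S(v)$ and
$\beta_S(v)$ and, with $y_i=v-u_i$,
\begin{align*}
L(v)&=C_0+a(v+\sigma+a_\bS)+\sum D_i+\sum\Big(1-\frac a{y_i}\Big)U_i\,,\\
R(v)&=C_0+a(a_S-v)+\sum\Big(1+\frac a{y_i}\Big)D_i+\sum U_i\,.
\end{align*}
We claim that
\begin{equation}\label{per}
\det\big(\widehat C(v)-\tau\big)=\det\big(\widehat C(v+b)-\tau\big)\,.
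\end{equation}

Assume this for a moment. A periodic rational function is constant, so we may set
$v=-z$, which makes $\widehat C$ block triangular. The block $L(-z)$ equals
$C|_{z\to z+a}+az'$. In $R(-z)$ the operator $D_i$ has the coefficient
$\gamma_i=(u_i+z-a)/(u_i+z)$. Conjugation by the diagonal matrix
$\prod_{i\in S}\gamma_i$ moves this coefficient to $U_i$ and turns $R(-z)$ into
$C|_{z\to z-a}+a(z+\sum a_i)$. By induction, the two blocks have the eigenvalues
$$
za_S+z'(a_\bS+a)+a_S(a_\bS+a)\quad\text{and}\quad
z(a_S+a)+z'a_\bS+(a_S+a)a_\bS\,,
$$
which is \eqref{spec} for $N+1$ nodes.

We now prove \eqref{per}. Put $y'_i=y_i+b$, $g=P\alpha\beta$, and
\begin{alignat*}{2}
L&=L(v)\,,&\qquad\widetilde L&=\alpha(v+b)\,L(v+b)\,\alpha(v+b)^{-1}\,,\\
R&=R(v+b)\,,&\widetilde R&=\beta(v)\,R(v)\,\beta(v)^{-1}\,.
\end{alignat*}
Block elimination, with pivot the upper right block of $\widehat C(v)$ and the
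lower left block of $\widehat C(v+b)$, shows that the two sides of \eqref{per}
are the determinants of
\begin{equation}\label{two}
(\widetilde R-\tau)(L-\tau)+a^2g(v)\quad\text{and}\quad
(\widetilde L-\tau)(R-\tau)+a^2g(v+b)\,.
\end{equation}
We shall see that these two matrices coincide.

Conjugation by $\beta(v)$ multiplies $U_i$ by $1+a_i/y_i$ and divides $D_i$ by
the same number. Conjugation by $\alpha(v+b)$ multiplies $D_i$ by $1-a_i/y_i'$
and divides $U_i$ by it. Because $a_i\in\{a,b\}$, we have
$$
\frac{y_i+a}{y_i+a_i}=1+\frac{a-a_i}{y'_i}\,,\qquad
\frac{y'_i-a}{y'_i-a_i}=1+\frac{a_i-a}{y_i}\,.
$$
It follows that
$$
\widetilde L-L=\widetilde R-R=ab-\sum\frac{a_i}{y_i'}D_i+\sum\frac{a_i}{y_i}U_i\,,
$$
so the terms linear in $\tau$ in \eqref{two} agree. Also $R-L=aK$, where
$$
K=K_0+\sum\frac{D_i}{y_i'}+\sum\frac{U_i}{y_i}\,,\qquad
K_0(S)=a_S-a_\bS-2v-b-\sigma\,.
$$
The equality of the constant terms in \eqref{two} thus reduces to
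\begin{equation}\label{key}
KL-\widetilde LK=a\big(g(v+b)-g(v)\big)\,.
\end{equation}
We expand the left side and examine three groups of terms.

\emph{Quadratic terms.} Let $\delta=u_i-u_j$. The coefficients of the ordered
products $D_iD_j$, $U_iU_j$, $D_iU_j$, $U_jD_i$ are, respectively,
\begin{equation}\label{coef}
\frac{\delta+a_i}{y_i'y_j'}\,,\qquad\frac{\delta-a_i}{y_iy_j}\,,\qquad
\frac{\delta-b_i}{y_i'y_j}\,,\qquad-\frac{\delta-b_j}{y_i'y_j}\,.
\end{equation}
The definitions give $D_i^2=U_i^2=0$ and, for $i\ne j$,
\begin{gather*}
(\delta+a_i)D_iD_j=(\delta-a_j)D_jD_i\,,\qquad
(\delta-a_i)U_iU_j=(\delta+a_j)U_jU_i\,,\\
(\delta-a_j)D_iU_j=(\delta-a_i)U_jD_i\,.
\end{gather*}
Since $(\delta-a_i)(\delta-b_i)=(\delta-a_j)(\delta-b_j)$, all terms with
$i\ne j$ cancel in pairs. Only the diagonal operators $D_iU_i$ and $U_iD_i$
survive.

\emph{Linear terms.} Let $L_0$ be the diagonal part of $L$. For $i\in S$,
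\begin{gather*}
K_0(S\sm i)=K_0(S)-2a_i\,,\\
\Delta:=L_0(S\sm i)-L_0(S)=a_i\big(a_i+a-b-2y_i-K_0(S)\big)\,.
\end{gather*}
The $(S,S\sm i)$ entry of $D_i/y'_i$ and the $(S\sm i,S)$ entry of $U_i/y_i$
occur with the factors
\begin{gather*}
y_i'K_0(S)-(y_i'-a_i)K_0(S\sm i)+\Delta-ab\,,\\
(y_i-a)K_0(S\sm i)-(y_i-a+a_i)K_0(S)-\Delta-ab\,.
\end{gather*}
Both simplify to $a_ib_i-ab=0$.

\emph{Diagonal terms.} Let $r_i$ be the residue of $g_S=P\alpha_S\beta_S$ at
$u_i$. The $(S,S)$ entry of $D_iU_i$ is $a_ir_i\mathbf 1_{i\in S}$, and that of
$U_iD_i$ is $-a_ir_i\mathbf 1_{i\notin S}$. By \eqref{coef} with $i=j$, the
$(S,S)$ entry of the left side of \eqref{key} is
$$
-ab\Big(K_0(S)+\sum_i\frac{r_i}{y_iy_i'}\Big)\,.
$$
This equals $a(g_S(v+b)-g_S(v))$, because
$$
g_S(u)=u^2+(\sigma+a_\bS-a_S)\,u+\mathrm{const}+\sum_i\frac{r_i}{u-u_i}\,.
$$
This proves \eqref{key} and with it Theorem~\ref{T3}.

\subsection{The limit $n\to\infty$}

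We return to $\theta=p/q$ and to $z,z'$ in the principal or complementary series.
In both series $|\re(z-z')|<1/q$, so that
$$
\kappa_0=\frac{1-q\,|\re(z-z')|}{pq}\in(0,1]\,.
$$
Suppose that the total charge $\sum a_i$ is zero. By Theorem~\ref{T3}, the
eigenvalues of $C$ are then $(z-z')a_S-a_S^2$. Since $a_S\in\frac1q\Z$, such an
eigenvalue is $0$ if $a_S=0$ and has real part at most $-\theta\kappa_0$
otherwise.

\begin{Lemma}\label{L1}
Let $\sum a_i=0$ and $0<\kappa<\kappa_0$. If the sequence $\Psi_n$ is bounded,
then $\Psi_n=\Psi_\infty+O(n^{-\kappa})$ with $C\Psi_\infty=0$. The estimate is
uniform on any compact set of nodes and parameters $z,z'$ on which $\Psi_n$ is
uniformly bounded and $\kappa<\kappa_0$.
\end{Lemma}

Indeed, boundedness and \eqref{rec} give
\begin{equation}\label{step}
\Psi_n=\Big(1+\frac C{\theta n}\Big)\Psi_{n-1}+O(n^{-2})\,.
\end{equation}
Write $\Psi_n=\Psi_n^0+\Psi_n^-$, where $\Psi^0_n$ lies in the generalized kernel
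of $C$ and $\Psi_n^-$ lies in the sum of the other generalized eigenspaces. On
the latter space
\begin{equation}\label{prodb}
\Big\|\prod_{j=m+1}^n\Big(1+\frac C{\theta j}\Big)\Big\|\le
\mathrm{const}\cdot(m/n)^{\kappa}\,,\qquad 1\le m\le n\,,
\end{equation}
by Cauchy's formula on a contour which surrounds the nonzero eigenvalues inside
the half-plane $\re\tau\le-\theta\kappa$. Hence
$\Psi_n^-=O\big(\sum_{m\le n}m^{-2}(m/n)^\kappa\big)=O(n^{-\kappa})$.

Next, suppose that $C^{r+1}\Psi_n^0=O(1/n)$ for some $r\ge0$. This is true for
large $r$ by nilpotency. By \eqref{step}, the increments of $C^r\Psi_n^0$ are then
$O(n^{-2})$, so $C^r\Psi^0_n=f+O(1/n)$ for some vector $f$. If $r\ge1$, the
bounded sequence $C^{r-1}\Psi_n^0$ has increments $f/(\theta n)+O(n^{-2})$, which
forces $f=0$. Descending to $r=0$, we get $C\Psi_n^0=O(1/n)$ and
$\Psi_n^0=\Psi_\infty+O(1/n)$. All constants are locally uniform, because the
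resolvent of $C$ on our contours is continuous in the parameters. The lemma
follows.

A single ratio $Q(v)/Q(w)$ need not be bounded in $\la$, so we use ratios in
pairs. Given $X=\{x_1,\dots,x_k\}$, choose $2k$ distinct numbers
$s_m,s'_m\in(0,1)$ and take the $2k$ cycles
$(x_m\pm s_m\eta,\,x_m\pm s_m'\eta)$. By \eqref{Qnu} and \eqref{ratio},
$$
F_\emptyset=\prod_{m=1}^k\bigg[\Big(\frac{s_m}{s'_m}\Big)^{2\nu_{x_m}}
\prod_{y\ne x_m}\Big(\frac{1-s_m^2\eta^2/(y-x_m)^2}
{1-s_m'^{\,2}\eta^2/(y-x_m)^2}\Big)^{\nu_y}\bigg]\,.
$$
In the disc $|\eta|\le\frac1{2q}$ this function is holomorphic and bounded
uniformly in $\la$. On the boundary circle the nodes are distinct and stay away
from $\LL$, so by \eqref{Ybound} all $F_S$ are uniformly bounded there. We apply
Lemma~\ref{L1} on the circle and take the mean value over it. The conclusion is
that
$$
\Big\lan\prod_m(s_m/s_m')^{2\nu_{x_m}}\Big\ran_n
$$
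converges with error $O(n^{-\kappa})$. Each $\nu_x$ takes only two values. Hence,
if we allow two choices for each $s_m$, these products span all functions of
$\nu_{x_1},\dots,\nu_{x_k}$, including the indicator of $X\subset\fS(\la)$.
Finally, the weight of any fixed $n$ in \eqref{mix} tends to zero as $\xi\to1$.
We have proved

\begin{Theorem}\label{T4}
Let $\theta=p/q$. As $n\to\infty$, the law of $\fS(\la)$ under $\M_n$ converges
weakly to a probability measure on $\{0,1\}^\LL$. Its correlation functions
$\rho_\infty$ satisfy
$$
\rho_n(X)=\rho_\infty(X)+O(n^{-\kappa})\qquad\text{for every }\kappa<\kappa_0\,,
$$
locally uniformly in $z,z'$. The law of $\fS(\la)$ under $\M$ has the same limit
as $\xi\to1$.
\end{Theorem}

\subsection{The limit density}

For a single cycle, the vector $\Psi_\infty$ can be computed. This leads to the
following formula, in which $\psi=\Gamma'/\Gamma$. For $p=q=1$ it is the diagonal
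of the gamma kernel of \cite{BO3}.

\begin{Theorem}\label{T5}
For $\theta=p/q$ and $x\in\frac1q\Z$,
\begin{equation}\label{dens}
\rho_\infty(\{x\})=\frac{\sin\pi qz\,\sin\pi qz'}{\pi p\,\sin\pi q(z-z')}
\left(\psi\Big(\frac{x+z}\theta\Big)-\psi\Big(\frac{x+z'}\theta\Big)\right)\,.
\end{equation}
For $z=z'$ the right side is to be read as
$(\pi p)^{-2}\sin^2(\pi qz)\,\psi'\big(\frac{x+z}\theta\big)$.
\end{Theorem}

By Theorem~\ref{T4}, $\rho_\infty$ is continuous in $z,z'$, so we may assume
$z\ne z'$. Take one cycle $(v,w)$, with $u_1=v$, and put
$$
\Phi_n(v,w)=\Psi_n(\emptyset)=\lan Q(v)/Q(w)\ran_n\,.
$$
Note that $v=w$ is allowed. We will prove that $\Phi_n$ tends to
\begin{equation}\label{Phi}
\Phi(v,w)=\frac{\Gamma(\frac v\theta)}{\Gamma(\frac w\theta)}\left[
h(w)\,\frac{\Gamma(\frac{w+z}\theta)}{\Gamma(\frac{v+z}\theta)}
+(1-h(w))\,\frac{\Gamma(\frac{w+z'}\theta)}{\Gamma(\frac{v+z'}\theta)}\right]\,,
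\end{equation}
where
\begin{equation}\label{h}
h(w)=\frac{\sin\pi qz'\,\sin\pi q(w+z)}{\sin\pi q(z'-z)\,\sin\pi qw}\,.
\end{equation}

First we show that the limit exists. Let $\chi_z(S)=\prod_{i\in S}(u_i+z)^{-1}$.
Summing the residues of $(u+z)\alpha_S(u)$ and of $(u+z')\beta_S(u)$ gives
$$
(A\chi_z)(S)=-z\,a_S\,\chi_z(S)\,,\qquad(B\chi_z)(S)=z\,a_\bS\,\chi_z(S)\,.
$$
Thus $C\chi_z=0$, and likewise $C\chi_{z'}=0$. So $\dim\ker C\ge2$ for generic
$v,w$, and hence whenever $C$ is defined. On the other hand, only two subsets of
a cycle have charge zero, so by Theorem~\ref{T3} the eigenvalue $0$ has
multiplicity $2$. It is therefore semisimple, and the products in \eqref{prodb}
are bounded on the whole space. Since $T_n=1+C/(\theta n)+O(n^{-2})$ for large
$n$, the discrete Gronwall inequality shows that $\Psi_n$ is bounded, locally
uniformly on the set of $v,w\notin\LL$ for which the nodes are distinct. By
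Lemma~\ref{L1} it converges locally uniformly there, and for generic $v,w$
\begin{equation}\label{dec}
\Psi_\infty=\varphi(v,w)\,\chi_z+\tilde\varphi(v,w)\,\chi_{z'}\,,\qquad
\Phi=\varphi+\tilde\varphi\,.
\end{equation}

Next we find the dependence on $v$. Fix a generic nonreal $w$ and omit it from
the notation. By \eqref{defY}, for $1\notin S$ the function $vF_{S\cup1}$ is
obtained from $F_S$ by the shift $v\to v+\theta$. Using this in \eqref{dec} for
$S=\emptyset$ and $S=\{2\}$, we get
\begin{equation}\label{shift}
\varphi(v+\theta)=\frac v{v+z}\,\varphi(v)\,,\qquad
\varphi(v)=\frac{v+z}{z'-z}\Big(\frac{v+z'}v\,\Phi(v+\theta)-\Phi(v)\Big)\,.
\end{equation}
The functions $\Phi_n(v)$ have no poles for $\re v>0$. By the maximum principle
they converge locally uniformly in the whole half-plane $\re v>\max(0,\re w)$.
Hence, by \eqref{shift},
\begin{equation}\label{perf}
\varphi(v)\,\Gamma\Big(\frac{v+z}\theta\Big)\Big/\Gamma\Big(\frac v\theta\Big)
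\end{equation}
is $\theta$-periodic and holomorphic in a right half-plane, and so it is entire.

To bound its growth, let $v_0=w+j\theta$ with a fixed integer $j\ge0$. By
\eqref{defY} and \eqref{Ybound}, $Q(v_0)/Q(w)$ is bounded uniformly in $\la$. Now
let $\re v=\re v_0$ and $y=|\im v|\ge y_0=|\im w|$. Replacing $v_0$ by $v$ does
not decrease the moduli of the denominators in \eqref{Qnu}, and the $\ell_i$ are
at least $\theta$ apart. Therefore
$$
\Big|\frac{Q(v)}{Q(v_0)}\Big|\le
\prod_i\Big(1+\frac{y^2}{(\re v-\ell_i)^2+y_0^2}\Big)^{1/2}\le
\Big(1+\frac{y^2}{y_0^2}\Big)\prod_{r\ge1}\Big(1+\frac{y^2}{r^2\theta^2}\Big)\,.
$$
The last product is at most $e^{\pi y/\theta}$. So
$\Phi_n(v)=O(e^{\gamma y})$ on these vertical rays, uniformly in $n$, where
$\gamma=3\pi/(2\theta)$. Take $j$ large and consider the two half-strips
$\pm\im v\ge y_0$ between the lines with indices $j$ and $j+2$. Each $\Phi_n$ is
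bounded at infinity, and on the horizontal sides the $\Phi_n$ are uniformly
bounded. The maximum principle for $\Phi_n(v)e^{\pm i\gamma v}$ extends our
estimate to the half-strips. By \eqref{shift}, the function \eqref{perf} is then
$o(e^{2\pi|\im v|/\theta})$ in a period strip, so it is constant. The same
argument applies to $\tilde\varphi$. Since $\Phi(w,w)=1$, we obtain \eqref{Phi}
with $h(w)=\varphi(w,w)$.

It remains to identify $h$. For $v=w$ we have $F_\emptyset=1$ and
$F_{\{i\}}=1/Y(u_i)$. In particular, $G(u)=\lim\lan1/Y(u)\ran_n$ exists and is
holomorphic off $\LL$. By \eqref{dec}, the function
\begin{equation}\label{hG}
\frac{u+z}{z'-z}\,\big((u+z')\,G(u)-1\big)
\end{equation}
takes the value $\varphi(w,w)$ at every node $u$ of the cycle $(w,w)$. Among these
nodes are $w$, $w-1$, and $w-\theta$. Hence \eqref{hG} equals $h(u)$ and has the
periods $1$ and $\theta$, and so also the period $1/q$. By \eqref{Ybound}, it has
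at most simple poles on $\LL$ and is $O(|u|)$ at the ends of a period strip. It
is therefore a linear combination of $1$ and $\cot\pi qu$. From \eqref{hG} we
read off $h(-z)=0$ and $h(-z')=1$, and these two values give \eqref{h}.

Now differentiate in $v$ at $v=w$. By \eqref{Qnu} and \eqref{Phi}, locally
uniformly off $\LL$,
$$
\sum_{y\in\LL}\frac{\lan\nu_y\ran_n}{w-y}\ \longrightarrow\
\frac1\theta\Big[\psi\Big(\frac w\theta\Big)-h(w)\,\psi\Big(\frac{w+z}\theta\Big)
-(1-h(w))\,\psi\Big(\frac{w+z'}\theta\Big)\Big]\,.
$$
Compare the residues at $w=x$. On the left we get
$\rho_n(\{x\})-\mathbf 1_{x\in\fS(\emptyset)}$. On the right, the first term
contributes $-\mathbf 1_{x\in\fS(\emptyset)}$, and
$$
\Res_xh=-\frac{\sin\pi qz\,\sin\pi qz'}{\pi q\,\sin\pi q(z-z')}\,.
$$
Since $q\theta=p$, this is \eqref{dens}.

\subsection{Degenerate and Plancherel analogs}

For fixed $n$, both sides of \eqref{rec} are rational in $z,z'$, and the passage
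from \eqref{rec} to \eqref{main1} did not use positivity. So \eqref{rec} and
\eqref{main1} hold whenever $(t)_n\ne0$. This includes $z=m\theta$,
$z'>(m-1)\theta$, when $\M_n$ is a probability measure on diagrams with at most
$m$ rows \cite[Proposition 1.3]{BO2}. The size of our matrices does not depend on
the number $m$ of particles.

Letting $z,z'\to\infty$ turns $\M_n$ into the Jack--Plancherel measure
$n!\,\theta^n/H(\la)$. In \eqref{rec}, the matrix $B/(zz'+\theta(n-1))$ tends to
the matrix $B_\infty$ given by
$$
(B_\infty f)(S)=-\sum_{j\in\bS}a_j\,\beta_{S\cup j}(u_j)\,f(S\cup j)\,.
$$
The argument of Section~\ref{s33} applies without change. Thus, for every
rational $\theta$, the correlation functions of the Jack--Plancherel measure on
partitions of $n$ are given by \eqref{main1} with
$T_j=(1+A/(\theta j))^{-1}(1+B_\infty)$.

\end{document}
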